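\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Gap}{\mathcal{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title[Homotopy motions of stabilized Heegaard surfaces]
{Homotopy motions of stabilized Heegaard surfaces and spin$^c$ bordism}
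\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30, Secondary 57K20, 57R90}

\begin{abstract}
We determine which homotopy motions of a Heegaard surface become, after stabilization, compositions of motions inside the two handlebodies. For every closed, orientable $3$-manifold the only obstruction is a spin$^c$ bordism class. For a hyperbolic manifold $M$, the stable quotient of the Koda--Sakuma group by its handlebody subgroup is the abelian group $H_1(M)\sqcup\Spinc(M)$. We also answer Minsky's question on null-homotopic simple loops for all sufficiently stabilized splittings of irreducible manifolds: these loops form the orbit of the meridians if and only if $\pi_1(M)$ is finite.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Homotopy motions and handlebody motions}

Let $M=V_1\cup_\Sigma V_2$ be a genus $g$ Heegaard splitting of a closed, connected, oriented $3$-manifold, and let $j:\Sigma\to M$ be the inclusion. Koda and Sakuma \cite{KS} studied the homotopies that carry $\Sigma$ back to itself. The resulting mapping classes form the group
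\[
\Gamma(M,\Sigma)=\{[f]\in\MCG(\Sigma)\mid j\circ f\simeq j\},
\]
where $\MCG$ denotes the extended mapping class group. The homotopies that stay in $V_i$ give the subgroup $\Gamma(V_i)=\ker(\MCG(V_i)\to\Out(\pi_1(V_i)))$. We put
\[
T(M,\Sigma)=\langle\Gamma(V_1),\Gamma(V_2)\rangle .
\]
Let $\Delta$ be the set of meridians of $V_1$ and of $V_2$, and let $Z$ be the set of essential simple loops on $\Sigma$ that are null-homotopic in $M$. Then $T(M,\Sigma)\Delta\subset\Gamma(M,\Sigma)\Delta\subset Z$.

\subsection{Motivation}

The theory is organized around two questions. The first is \cite[Question 0.3(1)]{KS}. The second is due to Minsky \cite[Question 5.4]{Gordon}, and its variant is \cite[Question 0.2(1)]{KS}.

\begin{question}\label{q:gap}
{\rm Which elements of $\Gamma(M,\Sigma)$ lie in $T(M,\Sigma)$? In particular, when do the two groups agree?}
\end{question}

\begin{question}\label{q:minsky}
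{\rm For which splittings does $Z=T(M,\Sigma)\Delta$ hold, or at least $Z=\Gamma(M,\Sigma)\Delta$?}
\end{question}

Lee and Sakuma \cite{LS} proved Minsky's equality for $2$-bridge spheres. Ohshika and Sakuma \cite{OS} obtained partial results for splittings of large Hempel distance with bounded combinatorics. Koda and Sakuma attached a degree to each homotopy motion and showed that it is even on $T(M,\Sigma)$. They deduced that the two rotations of an open book do not lie in $T(M,\Sigma)$ when $M$ has an aspherical prime summand \cite[Theorem 8.1]{KS}, and they asked whether the squares of these rotations do.

We study both questions after stabilization. We write $\Sigma^{(k)}$ for the $k$-fold stabilization of $\Sigma$, and $f^{(k)}$ for the extension of a mapping class $f$ by the identity on the new handles (see Section \ref{sec:stab}).

\subsection{Main results}

Let $\Gap(M)=H_1(M)\sqcup\Spinc(M)$. This is an abelian group, in which $H_1(M)$ is a subgroup of index two acting on $\Spinc(M)$ in the usual way, and $\s+\bar\s=0$. Thus $2\s=\PD c_1(\s)$.

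\begin{citingtheorem}[Theorem \ref{thm:closed}]
Suppose that $M$ has an aspherical prime summand and that $\pi_1(M)$ has trivial center; for example, $M$ is hyperbolic. Then there is a homomorphism $\bb:\Gamma(M,\Sigma)\to\Gap(M)$, vanishing on $T(M,\Sigma)$, with the following properties.
\begin{enumerate}
\item An orientation-preserving element $f$ satisfies $\bb(f)=0$ if and only if $f^{(k)}\in T(M,\Sigma^{(k)})$ for some $k$.
\item The image of $\Gamma(M,\Sigma^{(k)})$ contains $H_1(M)$ if $k\ge1$, and it is all of $\Gap(M)$ if $k\ge g$.
\end{enumerate}
\end{citingtheorem}

The parity of the degree is the projection $\Gap(M)\to\ZZ/2$. The rest of the invariant detects further gaps. For instance, if $M$ is hyperbolic and $b_1(M)>0$, then $T(M,\Sigma)$ has infinite index in $\Gamma(M,\Sigma)$ for every stabilized splitting. The squares of the rotations of an open book are sent to the Euler class of its plane field, up to sign. So the question about these squares has a negative answer whenever this class is nonzero (Corollary \ref{cor:book}).

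If a disk of $\Sigma$ is kept fixed, no hypothesis on $M$ is needed. The stable quotient is then the image of $\Omega_3^{\Spinc}(M)$ in $\Omega_3^{\Spinc}(B\pi_1(M))$ (Theorem \ref{thm:based}). As a consequence, every homotopy motion is stably a composition of handlebody motions, one ambient isotopy and at most one motion of degree one (Corollary \ref{cor:generation}).

For Question \ref{q:minsky} we obtain the following dichotomy.

\begin{citingtheorem}[Theorem \ref{thm:dichotomy}]
Let $M$ be irreducible, and consider $\Sigma^{(k)}$ for $k$ sufficiently large. If $\pi_1(M)$ is finite, then $Z=T(M,\Sigma^{(k)})\Delta$. If $\pi_1(M)$ is infinite, then $Z\ne\Gamma(M,\Sigma^{(k)})\Delta$.
\end{citingtheorem}

We also identify the exceptions. A null-homotopic simple loop lies stably in the orbit of the meridians if and only if the second homology classes of the surfaces obtained by compressing along it vanish in their own image groups (Theorem \ref{thm:criterion}).

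Our answer to Question \ref{q:gap} is a stable one. We do not bound the number of stabilizations needed to bring an element into $T$, and we compute the quotient in a fixed genus only for spherical manifolds (Theorem \ref{thm:spherical}). For unstabilized splittings we obtain obstructions only.

The use of bordism follows Livingston's stable classification of homomorphisms from surface groups \cite{Livingston}, the work of Cochran--Gerges--Orr on surgery equivalence \cite{CGO}, and Heap's invariants of mapping classes \cite{Heap}. The Madsen--Weiss theorem with a background space \cite{CM,GRW} predicts a bordism group as the stable abelianization of $\Gamma(M,\Sigma)$, and we do not claim this idea as new. The point here is that the kernel is exactly the subgroup generated by the two handlebodies. Sections \ref{sec:spherical} and \ref{sec:loops} use a pigeonhole argument of Dunfield--Thurston \cite{DT} and a connectivity argument in the style of Putman \cite{Putman}.

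\subsection{Structure of the paper}

Section \ref{sec:stab} fixes the conventions on stabilization, and Section \ref{sec:bordism} constructs the invariant. Section \ref{sec:twists} shows that the Dehn twist about any null-homotopic simple loop lies in $T$ after one stabilization. Sections \ref{sec:fillings} and \ref{sec:handlebody} show that a mapping class with trivial invariant is stably a product of such twists. Section \ref{sec:gap} answers Question \ref{q:gap} stably, Section \ref{sec:spherical} treats spherical manifolds, and Section \ref{sec:loops} is devoted to Question \ref{q:minsky}.

\section{Stabilization}\label{sec:stab}

We write $t_\gamma$ for the Dehn twist about $\gamma$. Homology has integer coefficients.

\begin{definition}
{\rm
Let $G$ be a group. A \emph{$G$-surface} is a closed, connected, oriented surface $S$, together with a disk $D\subset S$, a base point $*\in D$ and an epimorphism $\eta:\pi_1(S,*)\to G$. A loop is \emph{null} if $\eta$ kills it. We use the following groups.
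\begin{itemize}
\item $\Mod(S)$ is the group of mapping classes that fix $D$ pointwise.
\item $\Stab(S)=\{f\in\Mod(S)\mid \eta\circ f_*=\eta\}$.
\item $N(S)$ is the subgroup generated by the twists about null simple loops in $S-D$. It is a normal subgroup of $\Stab(S)$.
\end{itemize}
}
\end{definition}

A \emph{trivial handle} is a one-holed torus in $S-D$ on which $\eta$ is trivial. The \emph{stabilization} $S^{(k)}$ is obtained by replacing $k$ small disks in a collar of $D$ with trivial handles. Representing $f\in\Mod(S)$ by a homeomorphism that fixes the collar, we extend it by the identity to $f^{(k)}\in\Mod(S^{(k)})$. The word \emph{stably} means ``after passing to $S^{(k)}$ for some $k$'', and we often write $f$ for $f^{(k)}$.

Dragging a trivial handle once around a loop $u$ in the rest of $S-D$ gives an element $P(u)\in\Stab(S)$, which we call a \emph{handle push}. It is defined up to twists about the boundary of the handle. We write $[u]$ for the class of $u$ in $H_1(G)$.

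A \emph{filling} of $S$ is a handlebody $W$ with $\partial W=S$ such that $\eta$ factors through $\pi_1(W)$. We identify fillings that have the same meridians, and orient $W$ so that it induces the orientation of $S$. The group $\Stab(S)$ acts on the set of fillings. A filling extends to $S^{(k)}$ once we choose a meridian in each new handle. Different choices are related by mapping classes supported in these handles, which lie in $N(S^{(k)})$.

For two fillings $W$ and $W'$, let $d(W,W')\in H_3(G)$ be the image of the fundamental class of $W\cup -W'$. Then $d(W,W')+d(W',W'')=d(W,W'')$.

We use the following facts on handlebodies with a marked disk $D$ in the boundary.
\begin{itemize}
\item[(H1)] Every isomorphism between the fundamental groups of two such handlebodies is induced by an orientation-preserving homeomorphism matching the disks.
\item[(H2)] If a homeomorphism of $W$ fixes $D$ and acts trivially on $\pi_1(W,*)$, then on $\partial W$ it is a product of twists about loops in $\partial W-D$ that bound disks in $W$.
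\end{itemize}
Fact (H1) is classical, and (H2) without the disk is Luft's theorem \cite{Luft}. To include the disk in genus at least two, note that pushing $D$ along a loop $u$ acts on $\pi_1(W,*)$ as conjugation by $u$. If this action is trivial, then $u$ is a product of conjugates of meridians, and the push along each of these is a product of the required twists. In genus at most one, (H2) is immediate.

A basis of $\pi_1(W,*)$ gives a generating tuple of $G$. By (H1), two fillings whose tuples are Nielsen equivalent are related by a homeomorphism that preserves $\eta$. If $\mathbf g$ generates $G$ and $\mathbf g'$ is any tuple, then
\begin{equation}\label{eq:nielsen}
(\mathbf g,\mathbf g')\ \text{ is Nielsen equivalent to }\ (\mathbf g,1,\dots,1).
\end{equation}
In particular, any two generating $n$-tuples become Nielsen equivalent after $n$ trivial entries are added.

A Heegaard surface $\Sigma$ of $M$, with a chosen disk $D$, is a $G$-surface for $G=\pi_1(M)$. Its stabilizations are the usual ones: each new handle contains a meridian $a$ of $V_1$ and a meridian $b$ of $V_2$ that meet once. We keep the names $V_1,V_2$ for the stabilized handlebodies. Both are fillings, and we orient $\Sigma$ so that $d(V_1,V_2)=[M]$. Put
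\[
\Gamma_D(\Sigma)=\{f\in\Mod(\Sigma)\mid j\circ f\simeq j\ \text{rel}\ *\}.
\]
This is a subgroup of $\Stab(\Sigma)$, and the two agree when $M$ is irreducible. Let $T_D(\Sigma)$ be the subgroup generated by the twists about loops in $\Sigma-D$ that bound disks in $V_1$ or in $V_2$. Then $T_D(\Sigma)\subset\Gamma_D(\Sigma)\cap N(\Sigma)$. Stabilization respects all these groups.

Every orientation-preserving element of $\Gamma(M,\Sigma)$ has a representative in $\Gamma_D(\Sigma)$. Indeed, since $\eta$ is onto, the track of $*$ under the homotopy can be cancelled by pushing $D$ around a loop in $\Sigma$. We always stabilize such a representative. The push of a handle created by stabilization lies in $\Gamma_D$, because it is the end of an ambient isotopy of $M$ that fixes $D$.

\section{The spin$^c$ bordism class of a homotopy motion}\label{sec:bordism}

Put $\Omega(G)=\Omega_3^{\Spinc}(BG)$. The spin$^c$ bordism groups of a point in dimensions $0,1,2,3$ are $\ZZ,0,\ZZ,0$, and the group in dimension $2$ is generated by $S^2$ with $c_1=2$. The Atiyah--Hirzebruch spectral sequence gives an exact sequence
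\begin{equation}\label{eq:exact}
0\longrightarrow H_1(G)\stackrel{\lambda}{\longrightarrow}\Omega(G)\longrightarrow H_3(G)\longrightarrow 0 .
\end{equation}
Here $\lambda([u])$ is, up to a universal sign, the class of $S^2\times S^1$, with $c_1=2$ on the sphere and with the circle mapped to $u$. The map $\lambda$ is injective because the differential $H_4(G)\to H_1(G)$ vanishes: every class in $H_4(G)$ is represented by a closed, oriented $4$-manifold, and such a manifold is spin$^c$.

Let $Y\to BG$ be a closed, oriented $3$-manifold, and let $x\in H_1(Y)$. We choose the sign of $\lambda$ so that
\begin{equation}\label{eq:change}
[Y,\s+x]=[Y,\s]+\lambda(x),
\end{equation}
where $x$ also denotes its image in $H_1(G)$. To see this formula, remove from $Y\times[0,1]$ a neighborhood of a knot $K\times\{1/2\}$ representing $x$. The complement carries a line bundle that is trivial on $Y\times\{0\}$, is dual to $x$ on $Y\times\{1\}$, and has degree $\pm1$ on a linking sphere. Twisting $\s$ by this bundle gives the required bordism.

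Let $\iota$ be the involution of $\Omega(G)$ given by conjugation of spin$^c$ structures. By \eqref{eq:change},
\begin{equation}\label{eq:conj}
\iota\lambda=-\lambda,\qquad [Y,\s]-\iota[Y,\s]=\lambda(\PD c_1(\s)).
\end{equation}

\begin{definition}
{\rm
For $f\in\Stab(S)$, let $E_f$ be the mapping torus of $f$. Extend $\eta$ to $\pi_1(E_f)$ by sending the circle $\{*\}\times S^1$ to $1$. The oriented plane field tangent to the fibers determines a spin$^c$ structure on $E_f$. We denote the resulting class by $\beta(f)\in\Omega(G)$.
}
\end{definition}

\begin{proposition}\label{prop:beta}
The map $\beta:\Stab(S)\to\Omega(G)$ is a homomorphism with the following properties.
\begin{enumerate}
\item It vanishes on $N(S)$.
\item $\beta(f^{(k)})=\beta(f)$.
\item $\beta(P(u))=\pm\lambda([u])$.
\item For every filling $W$, the image of $\beta(f)$ in $H_3(G)$ is $\pm d(W,fW)$.
\end{enumerate}
\end{proposition}

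\begin{proof}
If a compact $4$-manifold $X$ submerges onto an oriented surface with oriented fibers, then $TX$ is a sum of two oriented plane bundles. So $X$ is almost complex, hence spin$^c$. On a boundary component to which the fibers are tangent, the induced structure is the one determined by the fiber planes. Applying this to an $S$-bundle over a pair of pants shows that $\beta$ is a homomorphism.

(1) Let $\gamma$ be null. The Lefschetz fibration over a disk with vanishing cycle $\gamma$ is obtained from $S\times D^2$ by attaching a $2$-handle along $\gamma$, so it maps to $BG$. Remove a ball around the critical point. The rest is a spin$^c$ bordism from the mapping torus of the twist to $S^3$, which bounds.

(2) and (3) Let $f$ fix a disk $A$ as well as $D$, and let $f'$ be obtained by replacing $A$ with a trivial handle. Let $C$ be the $3$-dimensional cobordism obtained from $S\times[0,1]$ by attaching a $1$-handle to $A\times\{1\}$. The map $f$ extends to $C$, preserving a Morse function with a single critical point and fixing a neighborhood of that point. The mapping torus $X$ of the extension is a cobordism over $BG$ from $E_f$ to $E_{f'}$.

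Away from the critical circle, $X$ submerges onto $S^1\times[0,1]$. Remove a neighborhood $B^3\times S^1$ of this circle. On $\partial B^3$, the planes tangent to the level sets have Euler number $\pm2$. Hence
\[
\beta(f')-\beta(f)=\pm\lambda([v]),
\]
where $v$ is the core of $A\times S^1\subset E_f$. For a stabilization, $v$ is parallel to $\{*\}\times S^1$, so $[v]=0$. For a handle push, $f$ is isotopic to the identity rel $D$, and $[v]=\pm[u]$.

(4) Attach $W\times J$ to $E_f\times[0,1]$ along $S\times J\subset E_f\times\{1\}$, where $J$ is an arc of the base circle. This is an oriented bordism over $BG$ from $E_f$ to $\pm(W\cup -fW)$.
\end{proof}

\section{Dehn twists about null-homotopic loops}\label{sec:twists}

In this section $\Sigma$ is a Heegaard surface. We write $\Sigma'=\Sigma^{(1)}$ and $T'=T_D(\Sigma')$, and we let $H$ be the new handle, with its meridians $a$ and $b$. Every mapping class supported in $H$ lies in $T'$, since the mapping class group of $H$ is generated by $t_a$ and $t_b$.

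\begin{proposition}\label{prop:twist}
Let $\gamma$ be a null simple loop in $\Sigma'-(D\cup H)$. Then $t_\gamma\in T'$. In particular, stabilization maps $N(\Sigma)$ into $T_D(\Sigma^{(1)})$.
\end{proposition}

\begin{proof}
Regard $\Sigma'$ as obtained from $\Sigma$ by removing two small disks $A^+$ and $A^-$ and gluing their boundaries to form $a$. For $i=1,2$, let $U_i$ be the handlebody obtained from the original $V_i$ by attaching a $1$-handle along $A^+\cup A^-$. Then $U_1$ is the stabilized $V_1$, and $U_2$ is the image of the stabilized $V_2$ under a mapping class supported in $H$. So $T'$ contains the twists about all meridians of $U_1$ and of $U_2$.

Let $u$ be a loop in $\Sigma-(D\cup A^-)$ based in $A^+$. Dragging $A^+$ around $u$ gives a mapping class $s(u)$ of $\Sigma'$, defined up to a power of $t_a$. Modulo these powers, $s$ is multiplicative. The map $s(u)$ extends over both $U_1$ and $U_2$. On $\pi_1(U_i)=\pi_1(V_i)*\ZZ$ it fixes the first factor and multiplies the new generator by $u^{\pm1}$. So if $u$ is trivial in $\pi_1(V_i)$, then $s(u)\in T'$ by (H2). By van Kampen's theorem, every null loop is a product of a loop trivial in $\pi_1(V_1)$ and a loop trivial in $\pi_1(V_2)$. Hence $s(u)\in T'$ for every null loop $u$.

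Join $\gamma$ to $A^+$ by an embedded arc that meets $\gamma$ only at its endpoint and crosses $\partial H$ once. Let $u$ be the resulting lasso, and let $\gamma_a$ be the band sum of $\gamma$ and $a$ along the arc. Up to a power of $t_a$, we have
\[
s(u)=(t_\gamma\, t_{\gamma_a}^{-1})^{\pm1}.
\]
The loop $s(u)(b)$ is isotopic to a loop that agrees with $\gamma_a$ outside $H$. Each of these two loops meets $H$ in a single nonseparating arc. So a mapping class supported in $H$ carries $s(u)(b)$ to $\gamma_a$. Thus $\gamma_a$ lies in the $T'$-orbit of $b$, and $t_{\gamma_a}\in T'$. The displayed formula now gives $t_\gamma\in T'$.
\end{proof}

\begin{corollary}\label{cor:swap}
If $H'$ is a trivial handle in $\Sigma'$ disjoint from $H$, then some element of $T'$ interchanges $H$ and $H'$.
\end{corollary}

\begin{proof}
Let $a',b'\subset H'$ be loops that meet once. In the preceding proof take $\gamma=a'$, and choose the arc disjoint from $b$ and $b'$. Then $a',b',\gamma_a,b,a$ is a chain of five loops whose twists lie in $T'$. These twists satisfy the relations of the braid group on six strands, and the half twist of that group reverses the chain.
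\end{proof}

\section{Fillings of a surface}\label{sec:fillings}

In this section and the next, $G$ is arbitrary.

\begin{proposition}\label{prop:filling}
Let $W$ and $W'$ be fillings of a $G$-surface $S$ with $d(W,W')=0$. Then stably there is $\nu\in N(S)$ with $\nu W=W'$.
\end{proposition}

\begin{proof}
Put $Y=W\cup-W'$. The oriented bordism group $\Omega_3^{SO}(BG)$ is isomorphic to $H_3(G)$. So $Y$ bounds a compact, connected, oriented smooth $4$-manifold $X$ over $BG$. Build $X$ on $Y\times[0,1]$ with no $0$-handles and one $4$-handle.

Since $\pi_1(Y)\to G$ is onto, the core of each $1$-handle can be completed by an arc in $Y$ to a circle that is trivial in $G$. Surgery on this circle replaces the $1$-handle by a $2$-handle, and the result still maps to $BG$. So we may assume that there are no $1$-handles. The $3$-handles and the $4$-handle form a boundary connected sum of copies of $S^1\times B^3$. Therefore surgery on the framed attaching link $L\subset Y$ of the $2$-handles yields $\#_m(S^2\times S^1)$ for some $m\ge0$. The components of $L$ are trivial in $G$, because they are null-homotopic in $X$.

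Project $L$ to the Heegaard surface $S$ of $Y$, and remove each crossing by a Heegaard stabilization. Running a component over one more new handle changes its surface framing by $+1$ or $-1$, as we wish. Since Heegaard stabilization is unique up to isotopy, we may therefore assume that $L\subset S^{(k)}-D$ and that each framing differs from the surface framing by $\pm1$. Surgery on $L$ then amounts to regluing by a product $\nu_1$ of twists about the components of $L$. These loops are null, so $\nu_1\in N(S^{(k)})$. Thus the fillings $\nu_1W$ and $W'$ form a Heegaard splitting of $\#_m(S^2\times S^1)$.

By the theorems of Haken \cite{Haken} and Waldhausen \cite{Waldhausen}, this splitting is a stabilization of the standard splitting of genus $m$. So the two fillings have complete meridian systems
\[
(c_1,\dots,c_m,a_1,\dots,a_r)\quad\text{and}\quad(c_1,\dots,c_m,b_1,\dots,b_r),
\]
where $a_i$ meets $b_i$ once and all other pairs are disjoint. Meridians of fillings are null. Hence $\nu_2=\prod_i t_{a_i}t_{b_i}t_{a_i}$ lies in $N(S^{(k)})$, and $\nu_2\nu_1W=W'$. The choices made in extending $W$ and $W'$ over the new handles change them only by elements of $N(S^{(k)})$.
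\end{proof}

\section{Homeomorphisms that preserve a filling}\label{sec:handlebody}

We begin with the corresponding problem for free groups. Let $F$ be free on $x_1,\dots,x_n,y_1,y_2,\dots$, and let $\eta:F\to G$ be an epimorphism with $\eta(y_i)=1$ for all $i$. Consider the automorphisms of $F$ that move only finitely many generators. Let $\mathcal B$ be the group of those that preserve $\eta$. Let $\mathcal A$ be the normal closure in $\mathcal B$ of those that fix every $x_i$ and preserve $\langle y_1,y_2,\dots\rangle$. For a word $u$ not involving $y_i$, let $C_{i,u}$ send $y_i$ to $uy_iu^{-1}$ and fix the other generators.

\begin{lemma}\label{lem:algebra}
Every element of $\mathcal B$ is congruent modulo $\mathcal A$ to some $C_{i,u}$. If $\eta(u)\in[G,G]$, then $C_{i,u}\in\mathcal A$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $r\in\ker\eta$ be a word not involving $y_i$. We claim that $y_i\mapsto y_ir$ lies in $\mathcal A$. Take a generator $y_l$ with $l\neq i$ that does not occur in $r$. Let $\alpha\in\mathcal A$ be the map $y_i\mapsto y_iy_l$, and let $\psi\in\mathcal B$ be the map $y_l\mapsto y_lr$. Then $\alpha^{-1}\psi\alpha\psi^{-1}$ is the required automorphism. Conjugating by the inversion of $y_i$, we see that $y_i\mapsto ry_i$ also lies in $\mathcal A$.

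\emph{Step 2.} By Step 1, the class of $C_{i,u}$ in $\mathcal B/\mathcal A$ depends only on $\eta(u)$ and $i$. It is independent of $i$, because permutations of the $y_i$ lie in $\mathcal A$. Given $\phi\in\mathcal B$, choose $y_i$ not involved in $\phi$ or in $u$. Then $\phi C_{i,u}\phi^{-1}=C_{i,\phi(u)}$, and $\eta(\phi(u))=\eta(u)$. So these classes are central, and they define a homomorphism from $G$ to the center of $\mathcal B/\mathcal A$. This proves the second assertion. Let $\mathcal C$ be the preimage in $\mathcal B$ of the image of this homomorphism. It is a normal subgroup, and we must show that $\mathcal C=\mathcal B$.

\emph{Step 3.} Let $\phi\in\mathcal B$. Renaming finitely many $y_i$ as additional $x_i$, we may assume that $\phi$ is an automorphism of $\langle x_1,\dots,x_n\rangle$ that fixes every $y_i$. Put $z_i=y_ix_i$ for $1\le i\le n$. Let $\phi_x$ act as $\phi$ on the $x_i$ and fix the $z_i$. Let $\phi_z$ act on the $z_i$ by the same formulas and fix the $x_i$. Since $\eta(z_i)=\eta(x_i)$, both maps lie in $\mathcal B$, and they are conjugate in $\mathcal B$ by the interchange of $x_i$ with $z_i$. The map $\phi^{-1}\phi_x$ fixes each $x_i$ and sends $y_i$ to $y_i\,\phi^{-1}(x_i)x_i^{-1}$, so it lies in $\mathcal A$ by Step 1. It therefore suffices to show that $\phi_z\in\mathcal C$.

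Join the tuple $z=(z_1,\dots,z_n)$ to $\phi_z(z)$ by a sequence of Nielsen moves $z_p\to z_pz_q$ and $z_p\to z_p^{-1}$. For each tuple $z'$ in the sequence, choose words $w_i'$ in $x_1,\dots,x_n$ with $\eta(w'_i)=\eta(z_i')$, and put $y_i'=z_i'(w_i')^{-1}$. At the two ends choose $w_i'=x_i$. We obtain a sequence of bases $(x,y')$ from $(x,y)$ to $\phi_z(x,y)$, and $\eta$ takes the same values on all of them.

Let $(x,y')$ and $(x,y'')$ be consecutive bases. For the two kinds of move we have, respectively,
\[
y_p''=y_p'\cdot w_p'y_q'(w_p')^{-1}\cdot r,\qquad y_p''=(w_p')^{-1}(y_p')^{-1}w_p'\cdot r,
\]
where $r$ is a word in the $x_i$ killed by $\eta$. Each of the other $y_i'$ is multiplied by a word of the same kind. By Steps 1 and 2, these formulas define elements of $\mathcal C$, and $\phi_z$ is their product.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $S$ be a $G$-surface that has a filling, and let $f\in\Stab(S)$. Then $f$ lies stably in $N(S)$ if and only if $\beta(f)=0$.
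\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop:beta}(1),(2). Suppose that $\beta(f)=0$, and let $W$ be a filling. Then $d(W,fW)=0$ by Proposition \ref{prop:beta}(4). By Proposition \ref{prop:filling}, after stabilizing and multiplying $f$ by an element of $N(S)$, we may assume that $f$ extends over $W$.

Stabilize further, and let $y_i$ be the generator of $\pi_1(W)$ given by the $i$-th new handle. Then $f$ induces an element of $\mathcal B$. We observe the following.
\begin{itemize}
\item By (H1), each element of $\mathcal B$ is stably induced by an element of $\Stab(S)$ that extends over $W$. By (H2), this element is unique modulo $N(S)$.
\item The automorphisms of $\langle y_1,\dots,y_k\rangle$ are induced by maps supported in a subsurface of genus $k$ on which $\eta$ is trivial. Such maps lie in $N(S^{(k)})$. Since $N$ is normal, every element of $\mathcal A$ is stably induced by an element of $N$.
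\item Each $C_{i,u}$ is induced by a push of the $i$-th handle along $u^{\pm1}$.
\end{itemize}
So Lemma \ref{lem:algebra} shows that $f$ is stably congruent modulo $N$ to a handle push $P(u)$. By Proposition \ref{prop:beta}(3) and the injectivity of $\lambda$, we have $[u]=0$ in $H_1(G)$. The second assertion of the lemma then shows that $P(u)$ lies stably in $N$.
\end{proof}

\section{The stable gap between $\Gamma(M,\Sigma)$ and $T(M,\Sigma)$}\label{sec:gap}

From now on $G=\pi_1(M)$. Let $\Omega_M$ be the image of $\Omega_3^{\Spinc}(M)$ in $\Omega(G)$. By \eqref{eq:exact} and \eqref{eq:change}, it is generated by $\lambda(H_1(M))$ and any one class $[M,\s]$. The class
\[
\theta=[M,\s]+[M,\bar\s]\in\Omega_M
\]
does not depend on $\s$.

Write $V_i$ as the product of a planar surface and an interval, and let $h_i$ be the reflection in the interval factor. This is an orientation-reversing involution in $\Gamma(V_i)$. Arrange that $h_1$ and $h_2$ fix $*$ and restrict to the same reflection of $D$ and its collar. Each $h_i$ acts trivially on $\pi_1(V_i,*)$. So $\tau=h_1h_2$ lies in $\Gamma_D(\Sigma)$, and it represents an element of $T(M,\Sigma)$.

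The involution $h_i$ extends over a new handle placed on the mirror of the reflection. The product of the two extensions differs from $\tau^{(1)}$ by a mapping class supported in that handle. Hence every $\tau^{(k)}$ represents an element of $T(M,\Sigma^{(k)})$, and $\beta(\tau)$ is unchanged if we construct $\tau$ anew on $\Sigma^{(k)}$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item Every multiple of $[M]$ in $H_3(G)$ equals $d(V_1,\tau^nV_i)$ for some $n\in\ZZ$ and $i\in\{1,2\}$.
\item If the generating tuples of $V_1$ and $V_2$ are Nielsen equivalent, as they are after $g$ stabilizations, then there is $\omega\in\Gamma_D(\Sigma)$ with $\omega V_1=V_2$. It satisfies $\beta(\omega)=\pm[M,\s]$ for some $\s$.
\item $\beta(\tau)=\pm\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $h_i$ preserves $\eta$ and reverses orientation, $d(h_iW,h_iW')=-d(W,W')$. Put $\delta(W)=d(V_1,W)$. Then $\delta(h_1W)=-\delta(W)$ and $\delta(h_2W)=2[M]-\delta(W)$. So $\delta(\tau W)=\delta(W)-2[M]$. Also $\delta(V_1)=0$ and $\delta(V_2)=[M]$.

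(2) By (H1), there is $\omega\in\Stab(\Sigma)$ that extends to a homeomorphism $V_1\to V_2$. As a map into $M$, this extension induces the same homomorphism as the inclusion of $V_1$. Since $V_1$ is homotopy equivalent to a graph, the two maps are homotopic rel $*$. So $\omega\in\Gamma_D(\Sigma)$. The last assertion follows from Proposition \ref{prop:beta}(4), \eqref{eq:exact} and \eqref{eq:change}.

(3) Stabilize so that (2) applies. For $f\in\Stab(\Sigma)$, the map $h_1$ induces a homeomorphism over $BG$ from $E_f$ to $E_{h_1fh_1}$. It reverses the orientations of the fibers and of the total space. Hence
\begin{equation}\label{eq:reflect}
\beta(h_1fh_1)=-\iota\beta(f).
\end{equation}
The map $h_2\,\omega h_1\omega^{-1}$ extends over $V_2$ and acts trivially on its fundamental group, so it lies in $T_D(\Sigma)$ by (H2). Therefore
\[
\beta(\tau)=\beta(h_1\omega h_1\omega^{-1})=-\iota\beta(\omega)-\beta(\omega)=\pm\theta. \qedhere
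\]
\end{proof}

\begin{theorem}\label{thm:based}
Let $\Sigma$ be a genus $g$ Heegaard surface of a closed, oriented $3$-manifold $M$.
\begin{enumerate}
\item An element $f\in\Gamma_D(\Sigma)$ lies stably in $T_D(\Sigma)$ if and only if $\beta(f)=0$.
\item The image of $\Gamma_D(\Sigma^{(k)})$ under $\beta$ is contained in $\Omega_M$. It contains $\lambda(H_1(M))$ if $k\ge1$, and it equals $\Omega_M$ if $k\ge g$.
\end{enumerate}
Thus $\bigcup_kT_D(\Sigma^{(k)})$ is a normal subgroup of $\bigcup_k\Gamma_D(\Sigma^{(k)})$, with quotient $\Omega_M$.
\end{theorem}

\begin{proof}
(1) Combine Theorem \ref{thm:kernel} with Proposition \ref{prop:twist} and the inclusion $T_D\subset N$.

(2) A homotopy from $j\circ f$ to $j$ gives a lift of $E_f\to BG$ to $M$, so $\beta(f)\in\Omega_M$. The handle pushes realize $\lambda(H_1(M))$, and Lemma \ref{lem:tau}(2) provides the remaining generator. (For $g=0$ the group $\Omega_M$ is trivial.)
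\end{proof}

\begin{corollary}\label{cor:generation}
Let $\omega\in\Gamma_D(\Sigma)$ be an element for which $\beta(\omega)$ maps to $\pm[M]\in H_3(G)$. Every $f\in\Gamma_D(\Sigma)$ can be written stably as
\[
f=t\,\tau^n\,\omega^\epsilon P(u),\qquad t\in T_D,\quad n\in\ZZ,\quad \epsilon\in\{0,1\}.
\]
Here $t\tau^n$ represents an element of $T(M,\Sigma^{(k)})$, and $P(u)$ is the end of an ambient isotopy.
\end{corollary}

\begin{proof}
Choose $n$ and $\epsilon$ so that $\beta(f)$ and $\beta(\tau^n\omega^\epsilon)$ have the same image in $H_3(G)$. By \eqref{eq:exact}, their difference is the class of a handle push. Now apply Theorem \ref{thm:based}(1).
\end{proof}

\begin{theorem}\label{thm:closed}
Suppose that $M$ has an aspherical prime summand and that $\pi_1(M)$ has trivial center. Then there is a homomorphism $\bb:\Gamma(M,\Sigma)\to\Gap(M)$, vanishing on $T(M,\Sigma)$, with the following properties.
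\begin{enumerate}
\item An orientation-preserving element $f$ satisfies $\bb(f)=0$ if and only if $f^{(k)}\in T(M,\Sigma^{(k)})$ for some $k$.
\item The image of $\Gamma(M,\Sigma^{(k)})$ contains $H_1(M)$ if $k\ge1$, and it is all of $\Gap(M)$ if $k\ge g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $[M]$ has infinite order in $H_3(G)$. So $\Omega_M/\ZZ\theta$ is an extension of $\ZZ/2$ by $H_1(M)$. By \eqref{eq:change}, its nontrivial coset is identified with $\Spinc(M)$. Thus $\Omega_M/\ZZ\theta=\Gap(M)$.

Two extensions of $\eta$ to $\pi_1(E_f)$ differ by a central element of $G$. Hence $\beta(f)$ depends only on the class of $f$ in $\MCG(\Sigma)$. Reducing modulo $\theta$, we obtain a homomorphism $\bb$ on the orientation-preserving subgroup of $\Gamma(M,\Sigma)$. The whole group is the semidirect product of this subgroup and $\langle h_1\rangle$. We have $x+\iota x\in\ZZ\theta$ for every $x\in\Omega_M$, so \eqref{eq:reflect} gives $\bb(h_1fh_1)=\bb(f)$. We may therefore extend $\bb$ by setting $\bb(h_1)=0$.

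The group $T(M,\Sigma)$ is generated by $h_1$, $\tau$ and the twists about meridians, by (H2). So $\bb$ vanishes on it, by Lemma \ref{lem:tau}(3). Since $\bb(f^{(k)})=\bb(f)$, this also proves the ``if'' part of (1). Conversely, if $\bb(f)=0$, then $\beta(f\tau^n)=0$ for some $n$. So $f\tau^n$ lies stably in $T_D$ by Theorem \ref{thm:based}(1), and $f^{(k)}\in T(M,\Sigma^{(k)})$ for large $k$. Assertion (2) follows from Theorem \ref{thm:based}(2).
\end{proof}

Suppose now that $\Sigma$ is the union of two pages of an open book. Recall from \cite[Section 6]{KS} the mapping classes $\sigma(1)$ and $\rho(1)$ in $\Gamma(M,\Sigma)$. The first is obtained by turning one page once around the binding while the other page stays fixed. The second is obtained by turning both pages halfway, and $\rho(1)^{-1}\sigma(1)\in\Gamma(V_1)$. The motion defining $\sigma(1)$ gives a map $E_{\sigma(1)}\to M$ of degree $\pm1$, so we may take $\omega=\sigma(1)$ in Corollary \ref{cor:generation}.

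\begin{corollary}\label{cor:book}
Let $M$ be as in Theorem \ref{thm:closed}, and let $\xi$ be the plane field of the open book. Then
\[
\bb(\sigma(1)^2)=\bb(\rho(1)^2)=\pm\PD e(\xi)\in H_1(M).
\]
If $e(\xi)\ne0$, neither square lies in $T(M,\Sigma)$. If $e(\xi)=0$, both lie in it stably. If $e(\xi)$ has infinite order, then $T(M,\Sigma)$ has infinite index in $\Gamma(M,\Sigma)$.
\end{corollary}

\begin{proof}
We have $\bb(\rho(1))=\bb(\sigma(1))$. Put $x=\beta(\sigma(1))$. Modulo $\theta$ we have $2x\equiv x-\iota x$. By \eqref{eq:conj}, this is the image in $H_1(M)$ of the Poincar\'e dual of the Euler class of the fiber planes of $E_{\sigma(1)}$.

The manifold $E_{\sigma(1)}$ is the union of the exterior $X$ of the binding and the product of the fixed page with $S^1$. Choose a generic vector field on $X$ that is tangent to the pages and points outward along $\partial X$. Its zero set is a $1$-cycle $z$. Extend it over the second piece by a field that is independent of the circle coordinate. The additional zeros are circles, and they are mapped to points of $M$. So the class in question is $\pm[z]$.

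The field $\xi$ is tangent to the pages in $X$ and transverse to the binding. The same vector field extends radially to a section of $\xi$ whose additional zero set is the binding. The binding is null-homologous, so $\PD e(\xi)=\pm[z]$. The remaining assertions follow from Theorem \ref{thm:closed}.
\end{proof}

\section{The spherical case}\label{sec:spherical}

In this section $G$ is finite. Then $M$ is irreducible, $\Gamma_D=\Stab$, and $\Omega_M=\Omega(G)$ is a finite group of order $|G|\cdot|H_1(M)|$.

\begin{theorem}\label{thm:spherical}
Suppose that $\pi_1(M)$ is finite. For all sufficiently large $k$, the group $T_D(\Sigma^{(k)})$ is the kernel of the epimorphism $\beta:\Gamma_D(\Sigma^{(k)})\to\Omega(G)$.
\end{theorem}

The following lemma is a version of the pigeonhole argument of \cite{DT}.

\begin{lemma}\label{lem:pigeon}
Every connected subsurface of genus at least $|G|^2$ in the complement of $D$ contains a trivial handle.
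\end{lemma}

\begin{proof}
Consider a disk with $|G|$ holes, and generators $a_1,\dots,a_{|G|}$ of its fundamental group that encircle the holes in order. Two of the products $a_1\cdots a_i$ with $0\le i\le|G|$ have the same image in $G$. So some product $a_{i+1}\cdots a_{i'}$ is null, and it is represented by a simple loop.

Choose $|G|$ disjoint subsurfaces of genus $|G|$. Each contains a disk with $|G|$ holes whose boundary loops around the holes are independent in the homology of the closed surface. So the $i$-th subsurface contains a nonseparating null simple loop $m_i$. Choose a loop $d_i$ there that meets $m_i$ once. Join the $d_i$ by arcs avoiding the $m_i$, and thicken the union to a disk with $|G|$ holes. The same argument gives a null simple loop $d_{i+1}\cdots d_{i'}$. It meets $m_{i'}$ once, and a neighborhood of these two loops is a trivial handle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
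Write $\Gamma^k=\Gamma_D(\Sigma^{(k)})$ and $T^k=T_D(\Sigma^{(k)})$. Let $H$ be the last handle of $\Sigma^{(k)}$. We take $k$ large throughout.

\emph{Step 1: $T^k$ is transitive on trivial handles.} Consider the graph of isotopy classes of trivial handles, in which disjoint handles are adjacent. Choose disjoint subsurfaces $B_1$ and $B_2$ of genus $|G|^2$, each with one boundary component, such that each of the Humphries generators of $\Mod(\Sigma^{(k)})$ is supported away from at least one of them \cite[Section 4.4]{FM}.

For $\psi\in\Mod(\Sigma^{(k)})$, let $X(\psi)$ be the set of trivial handles contained in $\psi(B_1)$ or in $\psi(B_2)$. By Lemma \ref{lem:pigeon}, it spans a connected subgraph, and $X(\psi)\cap X(\psi s)\neq\emptyset$ for each generator $s$. Every trivial handle belongs to some $X(\psi)$. So the graph is connected. By Corollary \ref{cor:swap}, the $T^k$-orbit of $H$ contains all neighbors of $H$. Hence it contains every vertex.

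\emph{Step 2: $T^k=N(\Sigma^{(k)})$.} By Lemma \ref{lem:pigeon}, every null simple loop is disjoint from a trivial handle. By Step 1, we can move this handle to $H$ by an element of $T^k$. Proposition \ref{prop:twist} then applies. In particular, $T^k$ is normal in $\Gamma^k$. Put $Q_k=\Gamma^k/T^k$.

\emph{Step 3: $\Gamma^{k-1}\to Q_k$ is onto.} By Step 1, each element of $Q_k$ is represented by a map that preserves $H$. Mapping classes supported in $H$ lie in $T^k$, so we may assume that the map fixes $H$ pointwise. By the Birman exact sequence, it is then the product of a push of $H$ and the stabilization of an element of $\Gamma^{k-1}$. By Corollary \ref{cor:swap}, a push of $H$ is conjugate by an element of $T^k$ to a push of the preceding handle.

The class of a push in $Q_k$ depends only on the image of its loop in $G$. Indeed, a null loop is a product of conjugates of simple loops bounding disks in $V_1$ or $V_2$, and the push along such a simple loop is a product of twists about null loops. So we may assume that the loop avoids $H$ and the band joining $H$ to $D$. The push then comes from $\Gamma^{k-1}$.

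\emph{Step 4.} By Step 3, there is $k_1$ such that $\Gamma^{k_1}\to Q_k$ is onto for all $k\ge k_1$. Since $G$ and $\Omega(G)$ are finite, the kernel $K$ of $\beta$ on $\Gamma^{k_1}$ has finite index in $\Mod(\Sigma^{(k_1)})$. So $K$ is finitely generated. By Theorem \ref{thm:based}(1), $K$ has trivial image in $Q_k$ for large $k$. For such $k$, the map $\beta$ is injective on $Q_k$. It is onto by Theorem \ref{thm:based}(2).
\end{proof}

\section{Null-homotopic simple loops on stabilized Heegaard surfaces}\label{sec:loops}

Let $\gamma\in Z$. Cutting $\Sigma$ along $\gamma$ and capping with disks gives one or two closed surfaces $F_i$. Each comes with a homomorphism $\pi_1(F_i)\to G$, defined up to conjugacy. Let $G_i$ be its image.

\begin{definition}
{\rm The \emph{Schur classes} of $\gamma$ are the images $c_i\in H_2(G_i)$ of the fundamental classes of the surfaces $F_i$.}
\end{definition}

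These classes are unchanged when $\Sigma$ is stabilized at points away from $\gamma$, on either side of it.

\begin{lemma}\label{lem:obstruction}
If $\gamma\in\Gamma(M,\Sigma)\Delta$, then its Schur classes vanish.
\end{lemma}

\begin{proof}
The loop $\gamma$ is a meridian of a filling $fV_1$ or $fV_2$. Cutting this filling along the disk gives handlebodies $W_i$ bounded by the $F_i$. Since $\pi_1(F_i)\to\pi_1(W_i)$ is onto, the image of $\pi_1(W_i)$ in $G$ is $G_i$. So $F_i$ bounds over $BG_i$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ be irreducible, and let $\gamma\in Z$. The following are equivalent.
\begin{enumerate}
\item The Schur classes of $\gamma$ vanish.
\item After some stabilizations away from $\gamma$, the loop lies in $T(M,\Sigma)\Delta$.
\item After some stabilizations away from $\gamma$, the loop lies in $\Gamma(M,\Sigma)\Delta$.
\end{enumerate}
\end{theorem}

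\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:obstruction}. Assume (1). We first use Livingston's argument \cite{Livingston}. Each $F_i$ bounds a compact, oriented $3$-manifold over $BG_i$. Write this manifold as the union of $F_i\times[0,1]$, some $1$-handles and a handlebody. Since $\pi_1(F_i)\to G_i$ is onto, we can slide the $1$-handles so that the boundary of the handlebody is a stabilization of the $G_i$-surface $F_i$. Thus a stabilization of each $F_i$ has a filling. Joining these fillings by a $1$-handle, we obtain a filling $W$ of a stabilization of $\Sigma$ that has $\gamma$ as a meridian. We rename this stabilization $\Sigma$ and choose $D$ away from $\gamma$.

Since $M$ is irreducible, it is aspherical or spherical, and $[M]$ generates $H_3(G)$. By Lemma \ref{lem:tau}(1), we have $d(\tau^nV_i,W)=0$ for some $n$ and $i$. By Propositions \ref{prop:filling} and \ref{prop:twist}, stably $W=t\tau^nV_i$ with $t\in T_D$. So $\gamma$ is the image of a meridian of $V_i$ under $t\tau^n$.
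\end{proof}

\begin{proposition}\label{prop:failure}
Suppose that $\pi_1(M)$ contains the fundamental group of a closed, orientable surface $F$ of genus $h\ge1$. Then $Z\ne\Gamma(M,\Sigma^{(k)})\Delta$ for every $k\ge2h$.
\end{proposition}

\begin{proof}
Let $F^\circ$ be $F$ with an open disk removed. The handlebody $F^\circ\times[0,1]$ has genus $2h$, and its fundamental group maps to $G$ through $\pi_1(F)$. Form the boundary connected sum $W$ of $V_1$ and $F^\circ\times[0,1]$ at a point of $F^\circ\times\{0\}$. Then $\partial W$ is a $G$-surface with filling $W$. The loop $\gamma=\partial F^\circ\times\{1\}$ is essential and null. One of its Schur classes is the fundamental class in $H_2(\pi_1(F))\cong\ZZ$.

By \eqref{eq:nielsen}, the generating tuple of $W$ is Nielsen equivalent to that of $V_1$ with $2h$ trivial entries added. By (H1), the $G$-surfaces $\partial W$ and $\Sigma^{(2h)}$ are isomorphic. So $\Sigma^{(2h)}$, and each of its stabilizations, carries an element of $Z$ with a nonzero Schur class. Now apply Lemma \ref{lem:obstruction}.
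\end{proof}

In particular, Minsky's equality fails for every twice stabilized splitting of a manifold whose fundamental group contains $\ZZ^2$.

\begin{theorem}\label{thm:dichotomy}
Let $M$ be irreducible, and consider $\Sigma^{(k)}$ for $k$ sufficiently large. If $\pi_1(M)$ is finite, then $Z=T(M,\Sigma^{(k)})\Delta$. If $\pi_1(M)$ is infinite, then $Z\ne\Gamma(M,\Sigma^{(k)})\Delta$.
\end{theorem}

\begin{proof}
Suppose that $G$ is infinite. By the geometrization theorem, either $G$ contains $\ZZ^2$ or $M$ is hyperbolic. In the latter case $G$ contains a closed, orientable surface group, by Kahn--Markovic \cite{KM}. So Proposition \ref{prop:failure} applies.

Suppose that $G$ is finite, so that $M$ is Seifert fibered. Hass \cite{Hass} proved that if a map from a closed, orientable surface to an orientable Seifert fibered space is not $\pi_1$-injective, then it kills an essential simple loop. Let $\gamma\in Z$. Compress $\Sigma^{(k)}$ along $\gamma$, and then repeatedly along null simple loops. Since $G$ is finite, Hass's theorem allows us to continue until only spheres remain. This produces a filling $W$ that has $\gamma$ as a meridian.

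In a generating tuple of $G$, a repeated entry can be made trivial by Nielsen moves. So at most $|G|$ nontrivial entries are needed. By \eqref{eq:nielsen}, all generating tuples of a given length at least $2|G|$ are Nielsen equivalent. For large $k$, it follows from (H1) that $W=fV_1$ with $f\in\Gamma_D(\Sigma^{(k)})$, and that the element $\omega$ of Lemma \ref{lem:tau}(2) exists.

By Theorem \ref{thm:spherical}, the factorization $f=t\tau^n\omega^\epsilon P(u)$ of Corollary \ref{cor:generation} holds in $\Gamma_D(\Sigma^{(k)})$ itself, without further stabilization. The push $P(u)$ preserves $V_1$, and $\omega V_1=V_2$. Hence $W$ is $t\tau^nV_1$ or $t\tau^nV_2$, and $\gamma\in T(M,\Sigma^{(k)})\Delta$.
\end{proof}

The proof of Theorem \ref{thm:spherical} depends on finding a trivial handle in every subsurface of large genus. This fails when $G$ contains a surface group. The only step in the proof of Theorem \ref{thm:based} that uses an uncontrolled number of stabilizations is Proposition \ref{prop:filling}. We are thus led to the following question.

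\begin{question}
{\rm
Let $M$ be hyperbolic. Is $T(M,\Sigma^{(k)})$ equal to the kernel of $\bb$ for all large $k$? If not, is the number of stabilizations needed in Theorem \ref{thm:closed}(1) bounded by a linear function of the genus?
}
\end{question}

\end{document}
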